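\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\BB}{\mathcal B}
\newcommand{\Reg}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\red}{\partial_{red}\{u>0\}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Regularity without uniform nondegeneracy]
{Free boundary regularity without uniform nondegeneracy in a quasilinear singular perturbation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a limit, as $\ep\to0$, of nonnegative solutions of
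$$\LL u^\ep:=\dv\Big(\frac{g(|\nabla u^\ep|)}{|\nabla u^\ep|}\nabla u^\ep\Big)=\beta_\ep(u^\ep),$$
where $g$ satisfies Lieberman's condition. Mart\'inez and Wolanski proved that the free boundary is $C^{1,\alpha}$ near a point $x_0$ with a measure theoretic normal, provided $u$ is uniformly nondegenerate near $x_0$ and $g'$ satisfies an extra condition.

We remove the condition on $g'$, and we replace uniform nondegeneracy by a condition which is necessary and sufficient, namely $u(x)\ne o(|x-x_0|)$. The points with a normal at which it fails carry none of the measure $\LL u$. For a class of operators that includes $\Delta+\Delta_p$, $p>2$, we show that there are no such points. For these operators the reduced free boundary of every limit is $C^{1,\alpha}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the limit as $\ep\to0$ of the problem
\begin{equation*}\tag{$P_\ep$}
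\LL u^\ep=\beta_\ep(u^\ep),\qquad u^\ep\ge0,\qquad\text{where }\ \LL v=\dv\Big(\frac{g(|\nabla v|)}{|\nabla v|}\nabla v\Big),
\end{equation*}
in a domain $\Omega\subset\R^N$, $N\ge2$. The reaction term is $\beta_\ep(s)=\ep^{-1}\beta(s/\ep)$, where $\beta$ is Lipschitz, positive in $(0,1)$, zero elsewhere, and has integral $M$. The function $g\in C^1(0,\infty)$ is positive, and we always assume Lieberman's condition \cite{Li},
\begin{equation}\label{lieb}
0<\delta\le \frac{tg'(t)}{g(t)}\le g_0\qquad\text{for all }t>0 .
\end{equation}
We set $G(t)=\int_0^tg$ and $\Phi(t)=tg(t)-G(t)$. Solutions of $(P_\ep)$ are bounded weak solutions in the Orlicz--Sobolev space $W^{1,G}$.

We call $u$ a \emph{limit solution} if it is the locally uniform limit of solutions $u^{\ep_j}$ with $\ep_j\to0$. Such a function is expected to solve
\begin{equation}\label{fbp}
\LL u=0\ \text{ in }\{u>0\},\qquad |\nabla u|=\lambda^*:=\Phi^{-1}(M)\ \text{ on }\Omega\cap\partial\{u>0\}.
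\end{equation}
We want to know where it does so in the classical sense, without assuming that the $u^\ep$ are minimal or stable.

\bigskip

Problem $(P_\ep)$ comes from the theory of flame propagation, and its rigorous study for $\LL=\Delta$ began in \cite{BCN}. For the Laplacian, regularity of the free boundary was obtained under nondegeneracy assumptions in \cite{LW1}. Weiss \cite{W} treated arbitrary limits by means of a monotonicity formula. Limits can indeed degenerate at some free boundary points \cite{WZ}. More recently, Kriventsov and Weiss \cite{KW} used a frequency formula to identify the limiting phase with $\{u>0\}$ and to prove that the whole free boundary is rectifiable. Both formulas rely on the energy being quadratic.

The $p$--Laplacian was considered in \cite{DPS}, and the class \eqref{lieb} by Mart\'inez and Wolanski \cite{MW}. Their main result \cite[Theorem 1.3]{MW} says that the free boundary is a $C^{1,\alpha}$ surface near a point $x_0$ where $\{u>0\}$ has a measure theoretic normal. It has two further hypotheses. The first is that, for some $\eta_0>0$,
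\begin{equation}\label{extra}
g'(t)\le s^2g'(ts)\quad\text{for }1\le s\le1+\eta_0,\quad 0<t\le\Phi^{-1}(g_0M/\delta).
\end{equation}
The second is uniform nondegeneracy: for some $c,r_0>0$,
\begin{equation}\label{und}
r^{-N}\int_{B_r(y)}u\,dx\ge cr\quad\text{for all }r\le r_0\text{ and all }y\in\partial\{u>0\}\text{ near }x_0 .
\end{equation}
The later results for the $p(x)$--Laplacian in \cite{LW2,LW3} also assume uniform nondegeneracy. For minimizers of quasilinear energies nondegeneracy is automatic and much more is known, see \cite{DNY}.

\bigskip

We assume neither \eqref{extra} nor \eqref{und}. Our results use the following terms.

\begin{defi}\label{def}
Let $u$ be a limit solution and $x_0\in\Omega\cap\partial\{u>0\}$.
\begin{enumerate}
\item We write $x_0\in\red$ if, for some unit vector $\nu$,
$$\int_{B_r(x_0)}\big|\one_{\{u>0\}}-\one_{\{\langle x-x_0,\nu\rangle>0\}}\big|\,dx=o(r^N)\quad\text{as }r\to0.$$
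\item The point $x_0$ is \emph{degenerate} if $u(x)=o(|x-x_0|)$.
\item The point $x_0$ is \emph{regular} if the following holds in a neighborhood of $x_0$, after a rotation. The set $\{u>0\}$ is the region above the graph of a function which is $C^{1,\alpha}$ for every $\alpha<1$. The gradient $\nabla u$ extends continuously from this region to the graph, and $|\nabla u|=\lambda^*$ there.
\end{enumerate}
The set of regular points is denoted by $\Reg$.
\end{defi}

The first theorem says exactly when the conclusion of \cite[Theorem 1.3]{MW} holds.

\begin{teo}\label{T1}
Let $g$ satisfy \eqref{lieb}, let $u$ be a limit solution and let $x_0\in\red$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\displaystyle\limsup_{x\to x_0}\frac{u(x)}{|x-x_0|}>0$.
\item[(b)] $x_0$ is a regular point.
\item[(c)] Near $x_0$, $\partial\{u>0\}$ is a $C^{1,\alpha}$ surface for some $\alpha>0$.
\end{enumerate}
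\end{teo}

Condition (a) concerns one point and one sequence of scales, whereas \eqref{und} concerns all nearby points and all scales. The assumption on the normal can also be weakened (Theorem \ref{crit}). Moreover, (a) is automatic at almost every point of $\red$ with respect to the nonnegative measure $\LL u$.

\begin{teo}\label{T2}
Let $g$ satisfy \eqref{lieb} and let $u$ be any limit solution. Then $\Reg$ has locally finite $\HH$ measure in $\Omega$, and
$$\LL u\,\llcorner\,\red=g(\lambda^*)\,\HH\llcorner\,\Reg .$$
\end{teo}

To our knowledge, both theorems are new even for the $p$--Laplacian with $p\neq2$.

It is natural to ask whether (a) is automatic at \emph{every} point of $\red$. We prove this when
\begin{equation}\label{quad}
2G(t)\le tg(t)\ \text{ for }t>0,\qquad \Big|\frac{g(t)}t-\ell\Big|\le\omega(t)\ \text{ for }0<t\le1,
\end{equation}
for some $\ell>0$ and some nondecreasing $\omega$ with $\int_0^1\omega(t)^2\,dt/t<\infty$.

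\begin{teo}\label{T3}
Let $g$ satisfy \eqref{lieb} and \eqref{quad}, and let $u$ be any limit solution. Then $\red=\Reg$. At $\HH$--almost every other free boundary point, the set $\{u>0\}$ has density one.
\end{teo}

We have not been able to decide whether $\red=\Reg$ for every $g$ satisfying \eqref{lieb}. In particular this remains open for the $p$--Laplacian. Remark \ref{open} explains how the question is related to unique continuation for $p$--harmonic functions.

\bigskip

As in \cite{W,KW}, we keep track of a limiting phase $\chi\ge\one_{\{u>0\}}$. The main observation is that $\chi$ satisfies a lower density estimate for every $g$, with no monotonicity formula. It follows from De Giorgi's isoperimetric argument, and it takes the place of \eqref{und}. With it we show that $u$ and the support of $\chi$ form a relaxed viscosity solution of \eqref{fbp}; see \cite[Section 2]{AFS} and the references there for this notion in the case of the Laplacian. We then adapt De Silva's improvement of flatness \cite{DS}. Condition \eqref{extra} is avoided by using radial barriers. Curved barriers for $(P_\ep)$ have been used before, for instance in \cite{Mo}.

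Theorem \ref{T3} rests on the frequency function of \cite{VW,KW}, whose derivative now contains an error term. Almost monotonicity of the frequency for $C^{1,\alpha}$ solutions of quasilinear equations was proved in \cite{FSV}. In our problem $|\nabla u|$ equals $\lambda^*$ on $\Reg$, so it need not be small near a degenerate point, and the error has to be estimated in another way.

\subsection*{Outline of the paper}
Section 3 introduces the limiting phase and proves the density estimate. Section 4 derives the free boundary condition. Theorems \ref{T1} and \ref{T2} are proved in Section 5, and Theorem \ref{T3} in Section 6. Section 7 contains examples. The Appendix collects standard facts about $\LL$.

\section{Notation}

We write $x=(x',x_N)$ and $B_r=B_r(0)$. The indicator function of a set $S$ is $\one_S$. We put $g(0)=0$ and
$$F(t)=\frac{g(t)}t,\qquad A(p)=F(|p|)\,p,\quad A(0)=0,\qquad \BB_\ep(s)=\int_0^s\beta_\ep .$$
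Since $\Phi'(t)=tg'(t)>0$, the function $\Phi$ is an increasing $C^1$ diffeomorphism of $(0,\infty)$. Unless something else is said, constants $c,C$ may depend on $N$, $g$, $M$ and the Lipschitz bound $L$ introduced below. Results in \cite{MW} are numbered as in the arXiv version.

\section{Passage to the limit}

We use three results from \cite{MW} (Corollary 3.1, Proposition 4.1 and Lemma 4.2). They require only \eqref{lieb}.
\begin{enumerate}
\item[(F1)] Uniformly bounded solutions of $(P_\ep)$ are locally Lipschitz, uniformly for small $\ep$.
\item[(F2)] Let $u^{\ep_j}\to u$ locally uniformly, with $\ep_j\to0$. Then, along a subsequence, $\nabla u^{\ep_j}\to\nabla u$ almost everywhere and $\beta_{\ep_j}(u^{\ep_j})\rightharpoonup\LL u$ as measures. Also, $\LL u=0$ in $\{u>0\}$.
\item[(F3)] For every $\xi\in C_0^\infty(\Omega;\R^N)$,
$$\int\big(G(|\nabla u^\ep|)+\BB_\ep(u^\ep)\big)\dv\xi\,dx=\int\langle D\xi\,A(\nabla u^\ep),\nabla u^\ep\rangle\,dx .$$
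\end{enumerate}

\begin{defi}
We call $(u,\chi)$ a \emph{limit pair} in $\Omega$, with constant $L$, if for every open $\Omega'\subset\subset\Omega$ there are $\ep_j\to0$ and solutions $u^{\ep_j}$ of $(P_{\ep_j})$ in $\Omega'$ such that $|\nabla u^{\ep_j}|\le L$, $u^{\ep_j}\to u$ uniformly, and $\BB_{\ep_j}(u^{\ep_j})\to M\chi$ in $L^1(\Omega')$.
\end{defi}

If $|\nabla u^\ep|\le L$ and $\zeta\ge0$ is a test function, then
\begin{equation}\label{bv}
\int\zeta\,|\nabla \BB_\ep(u^\ep)|\le L\int\zeta\,\beta_\ep(u^\ep)\le Lg(L)\int|\nabla\zeta| .
\end{equation}
By (F1) and compactness in $BV$, the restriction of a limit solution to any $\Omega'\subset\subset\Omega$ is therefore the first component of a limit pair. Our theorems are local, so it is enough to study limit pairs.

\begin{lema}\label{basic}
Let $(u,\chi)$ be a limit pair in $\Omega$.
\begin{enumerate}
\item $\mu:=\LL u$ is a nonnegative Radon measure supported in $\partial\{u>0\}$.
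\item $\chi\in\{0,1\}$ and $\chi\ge\one_{\{u>0\}}$ almost everywhere, and $M|D\chi|\le L\mu$.
\item For all compactly supported Lipschitz $\xi$ and $\zeta$,
\begin{gather}
\int\big(G(|\nabla u|)+M\chi\big)\dv\xi\,dx=\int\langle D\xi\,A(\nabla u),\nabla u\rangle\,dx,\label{inner}\\
\int\zeta\,g(|\nabla u|)|\nabla u|\,dx=-\int u\,\langle A(\nabla u),\nabla\zeta\rangle\,dx.\label{outer}
\end{gather}
\item $\chi$ is constant in every connected open set on which $u$ vanishes.
\end{enumerate}
\end{lema}

\begin{proof}
Part (1) follows from (F2). For $\eta>0$ we have $\beta_\ep(u^\ep)\ge c(\eta)/\ep$ on the set $\{\eta\le\BB_\ep(u^\ep)\le M-\eta\}$. By \eqref{bv} the measure of this set tends to zero locally, so $\chi\in\{0,1\}$. On a compact subset of $\{u>0\}$ we have $\BB_{\ep_j}(u^{\ep_j})=M$ for large $j$. The bound on $|D\chi|$ follows from the first inequality in \eqref{bv} by lower semicontinuity.

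Identity \eqref{inner} is the limit of (F3), and it implies (4). Identity \eqref{outer} says that $\int\zeta u\,d\mu=0$.
\end{proof}

If $(u,\chi)$ is a limit pair, then so is
$$u_r(x)=r^{-1}u(x_0+rx),\qquad\chi_r(x)=\chi(x_0+rx),$$
with the same constant, because this scaling turns $(P_\ep)$ into $(P_{\ep/r})$.

Consider limit pairs $(u_k,\chi_k)$ with a common constant and $u_k(0)=0$, defined on sets that exhaust $\R^N$. By Lemma \ref{basic} the $\chi_k$ are bounded in $BV_{loc}$. So a subsequence converges, locally uniformly in the first component and in $L^1_{loc}$ in the second. By a diagonal argument the limit is a limit pair in $\R^N$. When $u(x_0)=0$, the limits of $(u_r,\chi_r)$ along sequences $r\to0$ are called \emph{blow-ups} at $x_0$.

Given a limit pair, we define
$$E=\Big\{x\in\Omega:\int_{B_r(x)}\chi>0\text{ for all small }r>0\Big\},\qquad\Gamma=E\cap\{u=0\}.$$
The set $E$ is relatively closed and contains $\{u>0\}$. Hence $\Omega\cap\partial\{u>0\}\subset\Gamma$. Outside $E$ we have $u=0$, and $\chi=0$ almost everywhere.

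\begin{prop}\label{dens}
If $x_0\in E$ and $B_r(x_0)\subset\Omega$, then $\int_{B_r(x_0)}\chi\,dx\ge c\,r^N$.
\end{prop}

\begin{proof}
Let $V(s)=\int_{B_s(x_0)}\chi$, a positive Lipschitz function on $(0,r]$. Let $\zeta$ be equal to $1$ in $B_s(x_0)$, equal to $0$ outside $B_{s+h}(x_0)$, and linear in $|x-x_0|$ in between. Since $\nabla u=0$ almost everywhere on $\{\chi=0\}$,
$$\int\zeta\,d\mu=-\int\langle A(\nabla u),\nabla\zeta\rangle\le g(L)\int\chi|\nabla\zeta| .$$
The Sobolev inequality for $\zeta\chi\in BV$ and Lemma \ref{basic}(2) give
$$c\,V(s)^{\frac{N-1}N}\le\int\zeta\,d|D\chi|+\int\chi|\nabla\zeta|\le\Big(\frac{Lg(L)}M+1\Big)\frac{V(s+h)-V(s)}h .$$
Letting $h\to0$ we get $(V^{1/N})'\ge c$ almost everywhere, and we integrate.
\end{proof}

\section{Asymptotic behavior at the free boundary}

We begin with global pairs that vanish in a half space. The last step of the proof is the computation in \cite[Proposition 4.2]{MW}.

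\begin{prop}\label{half}
Let $(U,\chi)$ be a limit pair in $\R^N$ with $U=0$ in $\{x_N\le0\}$ and $U\not\equiv0$. Then $\chi=0$ in $\{x_N<0\}$ and $\sup_{x_N>0}U/x_N=\lambda^*$. Moreover, for some $R_k\to\infty$, the rescalings $(U_{R_k},\chi_{R_k})$ about the origin converge to $(\lambda^*x_N^+,\one_{\{x_N>0\}})$.
\end{prop}

\begin{proof}
Let $a=\sup_{x_N>0}U/x_N\in(0,L]$. Choose $R_k\to\infty$ such that $(U_{R_k},\chi_{R_k})$ converges to a limit pair $(V,\chi_V)$. Then $V\le ax_N^+$.

We claim that $V(e_N)=a$. Otherwise $V\le ax_N-2\eta$ in $\overline{B_\rho(e_N)}$ for some $\eta>0$ and $\rho<1/2$. Let $h=|x-e_N|^{-\gamma}-1$, with $\gamma\ge1$ from Lemma \ref{barrier}. Fix $\theta>0$ such that $\theta h\le\eta$ and $\theta|\nabla h|<a$ in the annulus $\{\rho\le|x-e_N|\le1\}$. There $\LL(ax_N-\theta h)<0$.

Take any $y$ with $y_N>0$, and let $U^k(x)=R_k^{-1}U((y',0)+R_kx)$. We have $U^k\le ax_N^+$ and $\LL U^k\ge0$. Since $U$ is Lipschitz, $U^k\to V$ locally uniformly. So for large $k$ the inequality $U^k\le ax_N-\theta h$ holds on the boundary of the annulus. By Lemma \ref{touch} it holds inside as well. We evaluate it at $se_N$ with $s=y_N/R_k$. Since $h(se_N)\ge s$, we obtain $U(y)\le(a-\theta)y_N$. As $\theta$ does not depend on $y$, this contradicts the definition of $a$.

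Thus the set $\{x_N>0,\ V=ax_N\}$ is not empty. Near each of its points $V$ is positive, hence $C^1$, with gradient close to $ae_N$. By Lemma \ref{harn} the set is open. It is also relatively closed, so $V=ax_N^+$.

By Lemma \ref{basic}, $\chi$ equals a constant $\chi^-\in\{0,1\}$ in $\{x_N<0\}$. Hence $\chi_V=\chi^-$ there, while $\chi_V=1$ in $\{x_N>0\}$. Taking $\xi=\zeta e_N$ in \eqref{inner} for $(V,\chi_V)$, we find $M-\Phi(a)=M\chi^-$. Since $a>0$, it follows that $\chi^-=0$ and $a=\lambda^*$.
\end{proof}

In the next two propositions, $(u,\chi)$ is a limit pair and $\varphi$ is a $C^2$ function near $x_0$ with $u(x_0)=\varphi(x_0)=0$ and $\nabla\varphi(x_0)\ne0$. In the proofs we take $x_0=0$ and $\nabla\varphi(0)=ae_N$, with $a>0$.

\begin{prop}\label{above}
If $x_0\in E$ and $u\le\varphi$ on $E$ near $x_0$, then $|\nabla\varphi(x_0)|\ge\lambda^*$.
\end{prop}

\begin{proof}
Near the origin, $E\subset\{\varphi\ge0\}$. So any blow-up $(U,\chi_0)$ satisfies $U\le ax_N^+$, and $\chi_0=0$ in $\{x_N<0\}$. By Proposition \ref{dens}, $\chi_0\not\equiv0$. Thus $\chi_0$ is not constant, and $U\not\equiv0$ by Lemma \ref{basic}(4). Proposition \ref{half} gives $\lambda^*\le a$.
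\end{proof}

\begin{prop}\label{below}
If $u\ge\varphi$ near $x_0$, then $|\nabla\varphi(x_0)|\le\lambda^*$.
\end{prop}

\begin{proof}
Suppose that $\lambda^*<b<b_1<a$. Near the origin, $u\ge ax_N-C_1|x|^2$ for some $C_1$. Fix $R>0$ with $a-2C_1R>b_1$ and let $d(x)=R-|x-Re_N|$. Where $d\ge0$ we have $|x|^2\le2Rx_N$ and $d\le x_N$. Therefore
\begin{equation}\label{strict}
u(x)>b_1d(x)\quad\text{if $d(x)\ge0$ and $x\ne0$ is small.}
\end{equation}

Let $\Lambda=1+2(N-1)g(b_1)/R$ and
$$p_\ep(z)=\Phi^{-1}\big(\Phi(b)-M+\BB_\ep(z)+\Lambda z\big).$$
Since $0\le\BB_\ep\le M<\Phi(b)$, there are $z_0,b_0>0$, independent of $\ep$, such that $p_\ep$ is $C^1$ and $b_0\le p_\ep\le b_1$ on $[-z_0,z_0]$. The solution of $w_\ep'=p_\ep(w_\ep)$, $w_\ep(0)=0$, exists and is $C^2$ for $|s|\le z_0/b_1$. It satisfies $w_\ep(s)\le l(s):=\max\{b_0s,b_1s\}$. Differentiating $\Phi(w_\ep')$ and using $\Phi'(t)=tg'(t)$, we get
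$$\big(g(w_\ep')\big)'=\beta_\ep(w_\ep)+\Lambda .$$

Fix $\rho<\min\{R/2,\,z_0/(3b_1)\}$ so small that $B_{2\rho}\subset\subset\Omega$ and \eqref{strict} holds in $B_{2\rho}$. Then $u>l(d)$ on $\partial B_\rho$. Hence $u>l(d+\tau_0)$ on $\partial B_\rho$ for some $\tau_0\in(0,\rho)$. Let $u^\ep$, $\ep=\ep_j$, approximate $u$ in $B_{2\rho}$. For large $j$ the same strict inequality holds for $u^\ep$.

For $-2\rho\le\tau\le\tau_0$ put $\psi_\tau=w_\ep(d+\tau)$. In $B_\rho$ we have $|\nabla d|=1$ and $\Delta d\ge-2(N-1)/R$. So
$$\LL\psi_\tau=\big(g(w_\ep')\big)'+g(w_\ep')\,\Delta d\ge\beta_\ep(\psi_\tau)+1 .$$
We have $\psi_\tau<u^\ep$ on $\partial B_\rho$ for all these $\tau$, and $\psi_{-2\rho}<0\le u^\ep$ in $\overline{B_\rho}$. By Lemma \ref{touch}, no $\psi_\tau$ can touch $u^\ep$ from below at an interior point. Increasing $\tau$ continuously, we conclude that $\psi_{\tau_0}<u^\ep$ in $B_\rho$. In particular $u^{\ep_j}(0)\ge b_0\tau_0$ for large $j$, which contradicts $u(0)=0$.
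\end{proof}

\section{Regularity of the free boundary}

\subsection{Flat pairs}
In this subsection we assume that $\lambda^*=1$. This is achieved by replacing $u$, $g(t)$, $\ep$ with $u/\lambda^*$, $\lambda^*g(\lambda^*t)$, $\ep/\lambda^*$.

Let $\varphi$ be $C^2$ near $x$, with $\nabla\varphi(x)\ne0$. Lemma \ref{touch} and Propositions \ref{above} and \ref{below} give two rules.
\begin{enumerate}
\item[(T1)] If $u-\varphi$ has a local minimum at $x$ and $\LL\varphi(x)>0$, then $u(x)=0$ and $|\nabla\varphi(x)|\le1$.
\item[(T2)] If $(u-\varphi)|_E$ has a local maximum at $x\in E$ and $\LL\varphi(x)<0$, then $u(x)=0$ and $|\nabla\varphi(x)|\ge1$.
\end{enumerate}
We follow the scheme of \cite{DS}, with lower bounds taken on whole balls and upper bounds taken on $E$. For a ball $B\subset\Omega$ centered in $E$, let
$$\osc(B)=\sup_{B\cap E}(u-x_N)-\inf_B(u-x_N).$$

\begin{lema}\label{osc}
There are $\sigma_0,\theta\in(0,1)$, depending only on $N$ and $g$, with the following property. If $x_0\in E$ and $\osc(B_r(x_0))\le\sigma_0r$, then
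$$\osc(B_{r/8}(x_0))\le(1-\theta)\osc(B_r(x_0)).$$
\end{lema}

\begin{proof}
We may take $x_0=0$, $r=1$ and $0<\sigma:=\osc(B_1)\le\sigma_0<1/8$. Let $a=\inf_{B_1}(u-x_N)$ and $w=u-x_N-a$. Then $w\ge0$ in $B_1$ and $w\le\sigma$ on $E\cap B_1$. Since $0\in E$ we have $a\ge-\sigma$. So the zeros of $u$ in $B_1$ lie in $\{x_N\le\sigma\}$.

Let $z=e_N/4$. In $B_{1/8}(z)$ we have $\LL u=0$ and $0\le w\le\sigma$. For small $\sigma_0$, the interior $C^{1,\alpha_0}$ estimate and interpolation give $|\nabla w|\le1/2$ in $B_{1/10}(z)$. We apply Lemma \ref{harn} to $w$ and to $\sigma-w$. One of these is at least $\sigma/2$ at $z$. Hence
$$\text{either }\ w\ge c\sigma\ \text{ in }\overline{B_{1/20}(z)},\qquad\text{or }\ w\le\sigma-c\sigma\ \text{ in }\overline{B_{1/20}(z)}.$$

On the annulus $\mathcal A=\{1/20\le|x-z|\le1/2\}$ let
$$h=\frac{|x-z|^{-\gamma}-2^\gamma}{20^\gamma-2^\gamma}.$$
There is $c_1>0$ such that $h\ge c_1$ in $B_{1/8}\subset\mathcal A$ and $h_{x_N}\ge c_1$ in $\mathcal A\cap\{x_N\le1/8\}$.

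In the first case let $\varphi=x_N+a+c\sigma h$. For small $\sigma_0$, Lemma \ref{barrier} gives $\LL\varphi>0$ in $\mathcal A$. Also $u\ge\varphi$ on $\partial\mathcal A$, and $|\nabla\varphi|>1$ at the zeros of $u$ in $\mathcal A$. By (T1), $u-\varphi$ has no negative minimum in $\mathcal A$. Hence $w\ge cc_1\sigma$ in $B_{1/8}$.

In the second case let $\varphi=x_N+a+\sigma-c\sigma h$. Now $\LL\varphi<0$ in $\mathcal A$ and $u\le\varphi$ on $E\cap\partial\mathcal A$. At the zeros of $u$ in $\mathcal A$ we have $|\nabla\varphi|^2\le1-2cc_1\sigma+C\sigma^2<1$. By (T2), $u-\varphi$ has no positive maximum on the compact set $E\cap\mathcal A$. Hence $w\le(1-cc_1)\sigma$ on $E\cap B_{1/8}$.
\end{proof}

We say that the pair is \emph{$\sigma$--flat} in $B_r(y)\subset\Omega$, in the direction of the unit vector $\nu$, if
$$u\ge\langle x-y,\nu\rangle-\sigma r\ \text{ in }B_r(y),\qquad u\le\langle x-y,\nu\rangle+\sigma r\ \text{ on }E\cap B_r(y).$$

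\begin{lema}\label{impr}
Given $\alpha\in(0,1)$, there are $\rho,\sigma_1\in(0,1)$ and $C$, depending only on $N,g,\alpha$, with the following property. Suppose that $y\in\Gamma$ and that the pair is $\sigma$--flat in $B_r(y)$ in the direction $\nu$, with $0<\sigma\le\sigma_1$. Then it is $\rho^\alpha\sigma$--flat in $B_{\rho r}(y)$ in a direction $\nu'$ with $|\nu'-\nu|\le C\sigma$.
\end{lema}

\begin{proof}
Take $y=0$, $r=1$ and $\nu=e_N$. Consider $\sigma_k$--flat pairs $(u_k,\chi_k)$ with $0\in\Gamma_k$ and $\sigma_k\to0$. It suffices to prove the conclusion along a subsequence, with $\rho$ and $C$ independent of the sequence. Let $v_k=(u_k-x_N)/\sigma_k$.

\emph{Step 1. Compactness.} In $B_1$ we have
$$\{x_N>\sigma_k\}\subset\{u_k>0\}\subset E_k\subset\{x_N\ge-\sigma_k\},$$
and $|v_k|\le1$ on $E_k$. At a point $x\in E_k\cap B_{1/2}$, Lemma \ref{osc} applies at all radii between $2\sigma_k/\sigma_0$ and $1/2$. By iteration, for some $\kappa>0$,
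\begin{equation}\label{hold}
\sup_{E_k\cap B_s(x)}v_k-\inf_{B_s(x)}v_k\le C(s+\sigma_k)^\kappa\qquad\text{for }0<s\le1/2 .
\end{equation}
Let $S=\overline{B_{1/3}}\cap\{x_N\ge0\}$. By \eqref{hold}, a subsequence of $v_k(\cdot+2\sigma_ke_N)$ converges uniformly on $S$ to a continuous function $v$ with $|v|\le1$.

Let $x_k\to x\in\overline{B_{1/3}}$. If $x\in S$, then \eqref{hold} gives $\liminf v_k(x_k)\ge v(x)$, and it gives $v_k(x_k)\to v(x)$ when $x_k\in E_k$. In particular $v(0)=0$. If $x\notin S$, then $x_k\notin E_k$ for large $k$, and $v_k(x_k)\to+\infty$. Consequently, for $s\le1/3$ and $Q$ continuous,
\begin{equation}\label{conv}
\min_{\overline{B_s}}(v_k-Q)\to\min_{\overline{B_s}\cap S}(v-Q),\qquad
\max_{\overline{B_s}\cap E_k}(v_k-Q)\to\max_{\overline{B_s}\cap S}(v-Q).
\end{equation}
Moreover, extremal points for $v_k-Q$ accumulate only at extremal points for $v-Q$.

\emph{Step 2. The limit.} Let $\LL_0=g(1)\sum_{i<N}\partial_i^2+g'(1)\partial_N^2$. Let $\bar v$ solve $\LL_0\bar v=0$ in $B_{1/3}$ with boundary values $v(x',|x_N|)$. It is even in $x_N$. We show that $v=\bar v$ in $S$.

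For $\eta>0$ let $Q=\bar v+\eta(x_N+x_N^2-1)$, and suppose that $\min_S(v-Q)<0$. Let $x_k$ minimize $v_k-Q$ in $\overline{B_{1/3}}$. Along a subsequence, $x_k\to\bar x\in S$ with $v(\bar x)<Q(\bar x)$. Hence $|\bar x|<1/3$. For $\varphi_k=x_N+\sigma_kQ$, formula \eqref{nondiv} gives
$$\sigma_k^{-1}\LL\varphi_k(x_k)\to\LL_0Q(\bar x)=2\eta g'(1)>0 .$$
By (T1), $u_k(x_k)=0$ and $|e_N+\sigma_k\nabla Q(x_k)|\le1$ for large $k$. In the limit, $\bar x_N=0$ and $Q_{x_N}(\bar x)\le0$. But $Q_{x_N}=\eta$ on $\{x_N=0\}$, a contradiction.

So $v\ge Q$, and letting $\eta\to0$ gives $v\ge\bar v$. The opposite inequality is proved in the same way, with $Q=\bar v-\eta(x_N+x_N^2-1)$, maxima over $E_k$, and (T2).

\emph{Step 3. Conclusion.} Let $q=\nabla\bar v(0)$. Then $q_N=0$, $|q|\le C_0$, and $|v-\langle q,x\rangle|\le C_0|x|^2$ in $S$, with $C_0=C_0(N,g)$. Fix $\rho\le1/4$ with $3C_0\rho^2\le\rho^{1+\alpha}$. By \eqref{conv}, for large $k$,
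$$v_k\ge\langle q,x\rangle-2C_0\rho^2\ \text{ in }B_\rho,\qquad v_k\le\langle q,x\rangle+2C_0\rho^2\ \text{ on }E_k\cap B_\rho .$$
Since $q_N=0$, the unit vector $\nu'$ in the direction of $e_N+\sigma_kq$ differs from $e_N+\sigma_kq$ by $O(\sigma_k^2)$. The lemma follows, with $C=2C_0$.
\end{proof}

\begin{teo}\label{flat}
There is $\bar\sigma=\bar\sigma(N,g)>0$ such that, if $x_0\in\Gamma$ and the pair is $\bar\sigma$--flat in some ball $B_r(x_0)$, then $x_0$ is a regular point.
\end{teo}

\begin{proof}
Fix $\alpha\in(0,1)$. Let $x_0=0$, and let the pair be $\sigma$--flat in $B_1$ in the direction $e_N$, with $\sigma$ small depending on $N,g,\alpha$. If $y\in\Gamma\cap B_{1/2}$, then $|y_N|\le\sigma$. So the pair is $4\sigma$--flat in $B_{1/2}(y)$. Iterating Lemma \ref{impr}, we find a unit vector $\nu(y)$ with $|\nu(y)-e_N|\le C\sigma$ such that
\begin{equation}\label{exp}
\begin{aligned}
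u(x)&\ge\langle x-y,\nu(y)\rangle-C\sigma|x-y|^{1+\alpha}&&\text{in }B_{1/2}(y),\\
u(x)&\le\langle x-y,\nu(y)\rangle+C\sigma|x-y|^{1+\alpha}&&\text{on }E\cap B_{1/2}(y).
\end{aligned}
\end{equation}

Consider a vertical segment crossing the cylinder $\{|x'|<1/8,\ |x_N|<1/8\}$. The function $u$ is positive near its top and zero near its bottom. So the segment contains a point $y\in\partial\{u>0\}\subset\Gamma$. By \eqref{exp}, the part above $y$ lies in $\{u>0\}$ and the part below $y$ does not meet $E$. Thus, in the cylinder, $\Gamma$ is a graph and $\{u>0\}$ is the region above it. For $y,z$ on the graph, \eqref{exp} gives
$$|\langle z-y,\nu(y)\rangle|\le C\sigma|z-y|^{1+\alpha}.$$
So the graph is $C^{1,\alpha}$, with normal $\nu$.

Let $x_k$ tend to a point $y$ of the graph, with $u(x_k)>0$. Write $x_k=y_k+t_ke_N$ with $y_k$ on the graph. By \eqref{exp}, $t_k^{-1}u(y_k+t_kx)\to\langle x,\nu(y)\rangle$ uniformly in $B_{1/2}(e_N)$. The interior $C^{1,\alpha_0}$ estimate gives $\nabla u(x_k)\to\nu(y)$.

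Finally, let $\bar\sigma$ be an admissible $\sigma$ for $\alpha=1/2$. By \eqref{exp}, the pair is then as flat as we wish in small balls centered on the graph. So the argument can be repeated there with any $\alpha<1$.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}
We first prove a criterion which does not require a normal.

\begin{teo}\label{crit}
Let $(u,\chi)$ be a limit pair and $x_0\in\Omega\cap\partial\{u>0\}$. Suppose that some blow-up of $u$ at $x_0$ vanishes in a half space $\{\langle x,\nu\rangle\le0\}$ and is not identically zero. Then $x_0$ is a regular point.
\end{teo}

\begin{proof}
We may take $\nu=e_N$ and $\lambda^*=1$. By Proposition \ref{half} and a diagonal argument, there are $r_k\to0$ such that $(u_{r_k},\chi_{r_k})\to(x_N^+,\one_{\{x_N>0\}})$. Let $E_k$ be the corresponding sets.

If $x\in E_k\cap B_1$ and $x_N\le-\bar\sigma/2$, then Proposition \ref{dens} in $B_{\bar\sigma/2}(x)$ gives
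$$\int_{B_2\cap\{x_N<0\}}\chi_{r_k}\ge c\,\bar\sigma^N .$$
This is impossible for large $k$. For large $k$ we also have $|u_{r_k}-x_N^+|\le\bar\sigma/2$ in $B_1$. So the pair is $\bar\sigma$--flat in $B_{r_k}(x_0)$, and Theorem \ref{flat} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $x_0=0$, with normal $e_N$. If (a) holds, there are $x_k\to0$ with $u(x_k)\ge c|x_k|>0$. A blow-up along a subsequence of $r_k=|x_k|$ is not identically zero. By the definition of the normal, it vanishes in $\{x_N\le0\}$. So (b) follows from Theorem \ref{crit}. Clearly (b) implies (c).

The implication from (c) to (a) is a Hopf lemma. We may assume $\alpha<1$. Near the origin, each side of the surface lies either in $\{u>0\}$ or in $\{u=0\}$. Since the normal is $e_N$, the surface is tangent to $\{x_N=0\}$ and $u>0$ on its upper side. So there is $C_1>0$ such that, for small $\rho$,
$$u>0\ \text{ in }\overline{\mathcal D}\setminus\{0\},\qquad\text{where }\mathcal D=B_\rho\cap\{x_N>C_1|x|^{1+\alpha}\}.$$
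Let $\psi=x_N+C_2x_N^{1+\alpha}-2C_1|x|^{1+\alpha}$. With $b_{ij}$ as in \eqref{nondiv} and $C_2$ large, we have for every $p\neq0$
$$\sum b_{ij}(p)\psi_{x_ix_j}\ge c\,\alpha\,C_2x_N^{\alpha-1}-CC_1|x|^{\alpha-1}>0\quad\text{in }\mathcal D.$$
For small $\rho$ we also have $\nabla\psi\neq0$ in $\mathcal D$ and $\psi\le0$ on $B_\rho\cap\partial\mathcal D$. Choose $\theta>0$ with $\theta\psi\le u$ on $\partial\mathcal D$. By Lemma \ref{touch}, $\theta\psi\le u$ in $\mathcal D$. Hence $u(te_N)\ge\theta t/2$ for small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Near a regular point, the divergence theorem gives $\mu=g(\lambda^*)\HH\llcorner\,\Reg$. Since $\mu$ is a Radon measure, $\Reg$ has locally finite $\HH$ measure. Clearly $\Reg\subset\red$. It remains to show that $\mu(\Sigma)=0$, where $\Sigma=\red\setminus\Reg$.

By Theorem \ref{T1}, every $x_0\in\Sigma$ is degenerate. So \eqref{outer} gives
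$$\int_{B_{2r}(x_0)}g(|\nabla u|)|\nabla u|=o(r^N).$$
We have $g(t)\le g(\theta)+tg(t)/\theta$ for all $\theta>0$. Therefore
$$\mu(B_r(x_0))\le\frac1r\int_{B_{2r}(x_0)}g(|\nabla u|)=o(r^{N-1}).$$
By \cite[Theorem 2.56]{AFP}, $\mu$ vanishes on every Borel subset of $\Sigma$ with finite $\HH$ measure. Del Nin \cite{DN} proved that the jump set of any locally integrable function is countably $\HH$--rectifiable. The Borel set $\red$ is the jump set of $\one_{\{u>0\}}$. Hence $\Sigma$ has $\sigma$--finite $\HH$ measure, and $\mu(\Sigma)=0$.
\end{proof}

\section{Degenerate points}

In this section $g$ satisfies \eqref{lieb} and \eqref{quad}, and $\lambda^*$ is not normalized. We prove the following unique continuation theorem. For the Laplacian it is \cite[Theorem 1.2(i)]{KW}.

\begin{teo}\label{ucp}
Let $(u,\chi)$ be a limit pair in a domain $\Omega$, with $u\not\equiv0$. Then the set $Z=\{u=0,\ \chi=1\}$ has measure zero.
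\end{teo}

Dividing $g$ and $\beta$ by $\ell$, we assume that $\ell=1$, and we put $F(0)=1$. Then $F$ is continuous and $c\le F\le C$ on $[0,L]$. Inside integrals we write $F$ for $F(|\nabla u|)$.

Fix a center $z$ with $u(z)=0$. In the next two lemmas all balls are centered at $z$ and compactly contained in $\Omega$, and $\partial_ru$ is the radial derivative. Let
\begin{align*}
H&=r^{-N-1}\int_{\partial B_r}u^2,& W&=2r^{-N}\int_{B_r}\big(G(|\nabla u|)-M(1-\chi)\big),\\
D&=r^{-N}\int_{B_r}F|\nabla u|^2,& R&=r^{1-N}\int_{\partial B_r}F(\partial_ru)^2,\qquad P=r^{1-N}\int_{\partial B_r}F|\nabla u|^2 .
\end{align*}
The functions $H$, $W$, $D$ are locally Lipschitz in $r>0$. \emph{A prime denotes the derivative with respect to $s=\log r$.} For almost every $r$,
\begin{equation}\label{id}
\begin{aligned}
D&=r^{-N}\int_{\partial B_r}Fu\,\partial_ru,\qquad& D'&=P-ND,\\
H'&=2r^{-N}\int_{\partial B_r}u\,\partial_ru-2H,\qquad& W'&=2(R-D).
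\end{aligned}
\end{equation}
The first identity is \eqref{outer} with radial cutoffs. The formulas for $D'$ and $H'$ follow by differentiation. For the last one, put $e=G(|\nabla u|)-M(1-\chi)$ and take $\xi=\zeta(|x-z|)(x-z)$ in \eqref{inner}, with $\zeta\to\one_{[0,r]}$. This gives
$$\int_{B_r}\big(Ne-F|\nabla u|^2\big)=r\int_{\partial B_r}\big(e-F(\partial_ru)^2\big),$$
which is the formula for $W'$.

The first condition in \eqref{quad} gives $W\le D$. If $H(r)=0$, then testing $\LL u=\mu$ with $u\one_{B_r}$ shows that $u=0$ in $B_r$. In that case $W(r)\le0$, and $H$ vanishes at all smaller radii. Where $H>0$ we define
$$K=\frac WH,\qquad X=\frac{\int_{\partial B_r}Fu^2}{\int_{\partial B_r}u^2},\qquad b=\Big(\frac{XR}H\Big)^{1/2},\qquad \eta=\frac{\int_{\partial B_r}\frac{(F-1)^2}{2F}\,u^2}{\int_{\partial B_r}u^2}.$$
Here $K$ is the frequency and $\eta$ measures the error. Note that $c\le X\le C$ and $0\le\eta\le C$. Let $K_0=2\max_{[0,L]}F\ge2$.

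\begin{lema}\label{ode}
At almost every $r$ with $H>0$ and $K\ge K_0$,
\begin{gather}
K\le D/H\le b,\qquad H'\le CbH,\qquad W'\ge cKW,\label{o1}\\
K'\ge-C\eta K^2,\qquad b^2\le CK'+C_1K^2,\label{o2}
\end{gather}
where $C_1$, like $c$ and $C$, depends only on $N,g,M,L$.
\end{lema}

\begin{proof}
Define $Y$ like $X$, with $1/F$ in place of $F$. Then $\sqrt{XY}\le(X+Y)/2=1+\eta$. By \eqref{id} and the Cauchy--Schwarz inequality,
$$D\le\sqrt{XRH}=bH,\qquad H'\le2\sqrt{YRH}-2H\le2\Big((1+\eta)\frac bX-1\Big)H .$$
Since $W\le D$, we get $b\ge K\ge2X$. Hence
$$W'\ge2\Big(\frac{b^2}X-b\Big)H\ge\frac{b^2}XH\ge cKW .$$
This proves \eqref{o1}. Next,
\begin{align*}
K'=\frac{W'}H-K\frac{H'}H&\ge2(b-K)\Big(\frac bX-1\Big)-2\eta\frac{bK}X\\
&\ge\frac bX\big(b-(1+2\eta)K\big).
\end{align*}
The second inequality in \eqref{o2} follows by Young's inequality. The last expression can be negative only if $K\le b\le CK$, and then it is at least $-C\eta K^2$.
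\end{proof}

The next lemma says that, as long as $H$ is small compared with a negative power of the frequency, the frequency cannot double.

\begin{lema}\label{nodouble}
There is $c_0>0$ with the following property. Let $k\ge K_0$, and suppose that
$$H(r_1)>0,\qquad W(r_1)<kH(r_1),\qquad k^{N+1}H\le c_0\ \text{ on }(0,r_1].$$
Then $W\le2kH$ on $(0,r_1]$, and $Z$ does not have density one at $z$.
\end{lema}

\begin{proof}
Constants in this proof do not depend on $k$.

\emph{Step 1.} Suppose that $W(r)>2kH(r)$ for some $r<r_1$. Then $H>0$ on $[r,r_1]$. So there is an interval $[s_0,s_1]$ of values of $s$ on which $k\le K\le2k$, with $K=2k$ at $s_0$ and $K=k$ at $s_1$. We use the variable $\tau=k(s_1-s)\in[0,T]$, and we denote derivatives in $\tau$ by a dot. By \eqref{o2}, the derivative of $k/K$ in $\tau$ is $K'/K^2\ge-C\eta$. Since $k/K$ goes from $1$ to $1/2$,
\begin{equation}\label{low}
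\int_0^T\eta\,d\tau\ge c .
\end{equation}
We will contradict this for small $c_0$.

By \eqref{o1}, $\dot W\le-cW$. Also $H\le W/k$, with equality at $\tau=0$. So $k^{N+1}H\le c_0e^{-c\tau}$. Let $m=r^{-1}\max_{\partial B_r}u\le L$. The Lipschitz bound gives $H\ge cm^{N+1}$. Hence, for some $\kappa>0$,
$$km\le\theta^2,\qquad\text{where }\ \theta=\vartheta e^{-\kappa\tau},\quad\vartheta^2=Cc_0^{1/(N+1)}.$$
We take $c_0$ so small that $\vartheta<1$. For $0\le t\le L$ we have $(F(t)-1)^2\le\omega(\theta)^2+Ct^2/\theta^2$. Therefore
\begin{equation}\label{eta}
\eta\le C\omega(\theta)^2+C\frac{m^2}{\theta^2}\frac PH\le C\omega(\theta)^2+C\theta^2\frac P{k^2H}.
\end{equation}

We now bound $P/(k^2H)$ on average. Let $\hat b=b/k\ge1$ and $J=D/(kH)$, so that $0\le J\le\hat b$. By \eqref{o2}, $\hat b^2\le-C\dot K/k+4C_1$. We integrate by parts and use $1\le K/k\le2$. This gives
\begin{equation}\label{bb}
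\int_0^Te^{-2\kappa\tau}\,\hat b^2\,d\tau\le C .
\end{equation}
By \eqref{id} and \eqref{o1},
$$\frac PH=\Big(\frac DH\Big)'+\frac DH\Big(N+\frac{H'}H\Big),\qquad\text{so}\qquad\frac P{k^2H}\le-\dot J+C\hat b^2 .$$
Let $\phi=\min\{\tau,1\}e^{-2\kappa\tau}$. Then $\phi(0)=0$ and $\dot\phi\le e^{-2\kappa\tau}$. Integrating by parts and using \eqref{bb}, we get
\begin{equation}\label{PP}
\int_0^T\phi\,\frac P{k^2H}\,d\tau\le-\phi(T)J(T)+\int_0^T\dot\phi\,J\,d\tau+C\le C .
\end{equation}

For $\tau\le\vartheta$ we use $\eta\le C$. For $\tau\ge\vartheta$ we have $\theta^2\le\vartheta\phi$, and we use \eqref{eta} and \eqref{PP}. Altogether,
$$\int_0^T\eta\,d\tau\le C\vartheta+C\int_0^\vartheta\omega(t)^2\frac{dt}t .$$
This contradicts \eqref{low} if $c_0$ is small. So $W\le2kH$ on $(0,r_1]$.

\emph{Step 2.} Let $V=4kH-W$, so that $V\ge2kH$. By \eqref{id}, both $D$ and $H'$ are at most $C\sqrt{RH}$ almost everywhere. Hence $W'\ge-CH$, and
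$$V'\le Ck\sqrt{RH}-2R\le Ck^2H\le CkV .$$
It follows that
\begin{equation}\label{finite}
V(r)\ge V(r_1)\,(r/r_1)^{Ck}\quad\text{for }r\le r_1,\qquad\text{with }V(r_1)>0 .
\end{equation}

\emph{Step 3.} Suppose that $Z$ has density one at $z$. Let $\zeta$ be a cutoff between $B_r$ and $B_{2r}$. From \eqref{outer} with $\zeta^2$ we get $\int|\nabla(\zeta u)|^2\le Cr^{-2}\int_{B_{2r}}u^2$. By the Faber--Krahn inequality,
$$\int_{B_r}u^2\le C\,|B_{2r}\cap\{u>0\}|^{2/N}\int|\nabla(\zeta u)|^2\le o(1)\int_{B_{2r}}u^2 .$$
So $\int_{B_r}u^2=O(r^j)$ for every $j$. Since $u$ is Lipschitz, also $H=O(r^j)$ for every $j$.

The integrand of $W$ is bounded and vanishes almost everywhere on $Z$. So $W\to0$ as $r\to0$. Integrating $W'\ge-CH$, we get $-W\le C_jr^j$. Thus $V=O(r^j)$ for every $j$, which contradicts \eqref{finite}.
\end{proof}

\begin{lema}\label{near}
Let $y$ be a degenerate free boundary point. Then $Z$ does not have density one at $y$. Nor does it have density one at any point $z\ne y$, close enough to $y$, such that $u=0$ in $B_{|z-y|}(z)$.
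\end{lema}

\begin{proof}
First take $y$ as the center. Then $H>0$ for all small $r$. We claim that $\liminf_{r\to0}K<\infty$.

Suppose instead that $K\to\infty$. By \eqref{o1}, for small $r$ the function $W$ is positive and increasing, $H\le W$, and
$$\big(W^{1/(N+1)}\big)'\ge c\,\big(K^{N+1}W\big)^{1/(N+1)} .$$
The left hand side is integrable near $s=-\infty$. So there is a small $r_1$ with $(2K(r_1))^{N+1}W(r_1)\le c_0$. Lemma \ref{nodouble}, with $k=2K(r_1)$, shows that $K$ is bounded above on $(0,r_1]$. This is a contradiction, and the claim is proved.

Fix $k\ge K_0$ with $k>\liminf_{r\to0}K$. Fix $a>0$ with $4a^2\HH(\partial B_1)\,k^{N+1}\le c_0$. Since $y$ is degenerate, there is $r_1$ such that $K(r_1)<k$ and $u(x)\le a|x-y|$ in $B_{3r_1}(y)\subset\subset\Omega$. Then Lemma \ref{nodouble} applies at $y$.

Now let $z$ be as in the statement, and take it as the center. The inequalities $H(r_1)>0$ and $W(r_1)<kH(r_1)$ still hold, by continuity in the center. On $\partial B_r(z)$ we have $u=0$ if $r\le|z-y|$, and $u\le2ar$ if $|z-y|\le r\le r_1$. So Lemma \ref{nodouble} applies at $z$ as well.
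\end{proof}

\begin{proof}[Proof of Theorem \ref{ucp}]
Suppose that $Z$ has density one at some point $z_0$. Since $u$ is Lipschitz, $u(x)=o(|x-z_0|)$. By Lemma \ref{near}, $z_0\notin\partial\{u>0\}$. So $z_0$ lies in a component $O$ of the interior of $\{u=0\}$. By Lemma \ref{basic}(4), $\chi=1$ in $O$.

Since $\Omega$ is connected and $u\not\equiv0$, the set $\Omega\cap\partial O$ is not empty. It is contained in $\partial\{u>0\}$. So there is a ball $B\subset O$ whose boundary contains a point $y\in\Omega\cap\partial\{u>0\}$. Every blow-up $(U,\chi_0)$ at $y$ has $U=0$ and $\chi_0=1$ in a half space. By Proposition \ref{half}, $U\equiv0$. Hence $y$ is degenerate.

Take $z\in B$ close to $y$, on the radius that ends at $y$. Then $B_{|z-y|}(z)\subset B$, and $Z$ has density one at $z$. This contradicts Lemma \ref{near}. Thus $Z$ has no points of density one, and $|Z|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
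We work in a ball centered at a free boundary point, in which $u$ is part of a limit pair. By Theorem \ref{ucp}, $\chi=\one_{\{u>0\}}$ there. If $x_0\in\red$, then every blow-up $(U,\chi_0)$ at $x_0$ has $\chi_0$ equal to the indicator of a half space. By Lemma \ref{basic}(4), $U\not\equiv0$. So $x_0\in\Reg$, by Theorem \ref{T1}.

By Lemma \ref{basic}(2), $\{u>0\}$ has locally finite perimeter. By the theorems of De Giorgi and Federer \cite[Theorems 3.59 and 3.61]{AFP}, it has density zero or one at $\HH$--almost every point outside $\red$. Proposition \ref{dens} excludes density zero at free boundary points.
\end{proof}

\section{Some examples}

\subsection{Example 1}
Let $u$ be a limit of uniformly bounded minimal solutions of $(P_\ep)$. By \cite[Lemma 7.2 and Corollary 7.1]{MW}, no free boundary point is degenerate. So Theorem \ref{T1} gives $\red=\Reg$ for every $g$ satisfying \eqref{lieb}. This removes \eqref{extra} from \cite[Theorem 7.2]{MW}.

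Condition \eqref{extra} is a real restriction, since it forces $t^2g'(t)$ to be nondecreasing near zero. For instance, let $g'(t)=t^{a-1}(2+\sin(n\log t))$ with $a>0$ and $n>2(a+1)$. Then \eqref{lieb} holds with $\delta=a/3$ and $g_0=3a$, but \eqref{extra} fails.

\subsection{Example 2}
The inequality $2G\le tg$ holds whenever $g(t)/t$ is nondecreasing. So Theorem \ref{T3} applies to every limit solution when
$$g(t)=t+t^{p-1},\qquad g(t)=t(1+t^2)^{\frac{p-2}2},\qquad\text{or}\qquad g(t)=t\log(e+t),$$
with $p\ge2$. It also applies when $g'(t)=1+t(3+\sin t^{-2})$. In this case $t+t^2\le g\le t+2t^2\le tg'\le4g$, so \eqref{lieb} and \eqref{quad} hold, while \eqref{extra} fails.

\begin{remark}\label{open}
For a general $g$, the proof of Theorem \ref{T3} works whenever $\chi=\one_{\{u>0\}}$ almost everywhere. So what is missing is Theorem \ref{ucp}. Let $\LL=\Delta_p$ and let $v$ be $p$--harmonic. Then the pair $(|v|,1)$ has, locally, all the properties listed in Lemma \ref{basic}. A proof of Theorem \ref{ucp} based only on those properties would therefore show that a nonzero $p$--harmonic function cannot vanish on an open set. As far as we know, this is open for $N\ge3$ and $p\ne2$; see \cite{GM,Z}. We do not claim that $|v|$ is always a limit solution.
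\end{remark}

\appendix
\section{Some facts on $\LL$--solutions}

Bounded solutions of $\LL v=0$ satisfy interior $C^{1,\alpha_0}$ estimates for some $\alpha_0>0$. The bounds depend only on $N$, $g$, $\sup|v|$ and the distance to the boundary \cite{Li}. If $\varphi\in C^2$ and $\nabla\varphi\ne0$, then
\begin{equation}\label{nondiv}
\LL\varphi=F(|\nabla\varphi|)\sum_{i,j} b_{ij}(\nabla\varphi)\varphi_{x_ix_j},\qquad b_{ij}(p)=\delta_{ij}+\Big(\frac{|p|g'(|p|)}{g(|p|)}-1\Big)\frac{p_ip_j}{|p|^2}.
\end{equation}
The eigenvalues of $(b_{ij})$ lie between $\lambda_-=\min\{1,\delta\}$ and $\lambda_+=\max\{1,g_0\}$.

\begin{lema}\label{barrier}
Let $\gamma=N\lambda_+/\lambda_-$, let $l$ be affine, and let $\varphi=l+\theta|x-z|^{-\gamma}$ with $\theta\neq0$. Then $\theta\,\LL\varphi>0$ wherever $x\ne z$ and $\nabla\varphi\ne0$.
\end{lema}

\begin{proof}
For $h=|x-z|^{-\gamma}$ and any $p\ne0$,
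\[\sum b_{ij}(p)h_{x_ix_j}\ge\gamma|x-z|^{-\gamma-2}\big((\gamma+2)\lambda_--N\lambda_+\big)>0.\qedhere\]
\end{proof}

\begin{lema}\label{touch}
Let $v$ be Lipschitz, with $\LL v\le f$ weakly for a continuous $f$. Let $\varphi\in C^2$ with $\nabla\varphi(x_0)\ne0$. If $v-\varphi$ has a local minimum at $x_0$, then $\LL\varphi(x_0)\le f(x_0)$. The same holds for local maxima, with both inequalities reversed.
\end{lema}

\begin{proof}
We may assume that $\varphi(x_0)=v(x_0)$. Suppose that $\LL\varphi(x_0)>f(x_0)$. For small $\eta,\rho>0$, the function $\psi=\varphi+\eta(\rho^2/2-|x-x_0|^2)$ satisfies $\nabla\psi\ne0$ and $\LL\psi>f$ in $B_\rho(x_0)$. In this ball $\zeta=(\psi-v)^+$ has compact support, and $\zeta(x_0)>0$. By the monotonicity of $A$,
$$0\le\int\langle A(\nabla\psi)-A(\nabla v),\nabla\zeta\rangle\le\int(f-\LL\psi)\,\zeta<0,$$
a contradiction. For maxima, apply this to $-v$.
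\end{proof}

\begin{lema}\label{harn}
Let $l$ be affine with gradient $p\ne0$. Suppose that $\LL v=0$ and $|\nabla v-p|\le|p|/2$ in $B_{2r}(z)$. Let $w$ be $v-l$ or $l-v$, and suppose that $w\ge0$ in $B_{2r}(z)$. Then $\sup_{B_r(z)}w\le C\inf_{B_r(z)}w$, with $C=C(N,\delta,g_0)$.
\end{lema}

\begin{proof}
We have $\dv(\mathbf a\nabla w)=0$ with $\mathbf a=\int_0^1DA\big(p+t(\nabla v-p)\big)\,dt$. By \eqref{lieb}, the eigenvalues of $\mathbf a$ are comparable to $F(|p|)$. So Moser's Harnack inequality applies.
\end{proof}

\end{document}
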